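# Neutrally floating objects of density ½ from Abel's equation

Claude

*Autonomous unpublished manuscript*

*Abstract*

*Várkonyi showed that every small water envelope of revolution which is trivial near the horizontal position belongs to a unique nearly spherical body of density ½ floating in every orientation. We give a short proof of this theorem. An integration by parts and a change of variables turn the floating conditions into a small perturbation of Abel's linear equation. One application of the contraction principle solves it all the way to the poles. The argument also shows that the bodies are strictly convex.*

## 1. Introduction

A homogeneous body dropped into water usually turns until it settles in one of a few preferred positions (Gilbert, 1991). A ball has no such preference, and Ulam asked in Problem 19 of the Scottish Book whether it is the only solid with this property (Mauldin, 1981). The planar analogue has non-circular solutions, found by Auerbach (1938) for density ½ and by Wegner (2003) for other densities. In space, a centrally symmetric star-shaped solution of density ½ must be a ball (Schneider, 1970; Falconer, 1983). Wegner (2009) dropped the central symmetry and obtained formal series solutions, leaving their convergence open.

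Two constructions of actual solutions are known to us. Várkonyi (2013) prescribes the envelope of the water planes of a body of revolution. He takes a derivative of order 3/2 of the floating conditions, proves an exponential a priori bound for the resulting integro-differential system, and continues its solution in short steps. Both stages rest on a term-by-term analysis of the second derivatives of the kernel. Ryabogin (2022) obtains strictly convex solutions in every dimension $d\ge3$ from perturbations supported in a short interval of slopes. Following Nazarov, Ryabogin & Zvavitch (2014), he solves a system of integral equations on that interval. In odd dimensions he then completes the body towards the poles by inverting the spherical Radon transform.

We prove Várkonyi's theorem under his hypotheses, using two observations. First, if we subtract the moments of the unit ball *cut by the same planes* and integrate by parts, the derivative of the unknown function disappears. Second, with the squared cotangent of the inclination as the variable and two power sums as the unknowns, what remains is Abel's equation plus a uniformly small term. No a priori bound, continuation in steps or separate treatment of the poles is needed.

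Several ingredients are borrowed. The parametrization of the boundary by water planes is Várkonyi's, after Auerbach. The criterion of Section 2.1 goes back to Dupin. Half-integration is the standard tool for nonlinear Abel equations (Branca, 1978), and both Várkonyi and Nazarov et al. use it. Power sums like ours occur in Ryabogin's treatment of the poles, where his planes pass through the origin.

Section 2 derives the Abel equation. Section 3 solves it and examines the resulting bodies, and Section 4 comments on other dimensions.

## 2. Equations of neutral floating

### 2.1. A geometric criterion

Let $K$ be a convex body of revolution about the $y$ axis, with centroid $G$. It *floats neutrally* at density ½ if there is a constant $r$ with the following property: for every unit vector $n$, the plane with normal $n$ that halves the volume cuts $K$ into parts with centroids $G\pm rn$. Every orientation is then an equilibrium, and all have the same potential energy. By symmetry it suffices to consider the normals $n(\Phi)$, where

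$$n=(\sin\Phi,-\cos\Phi,0),\qquad e=\frac{dn}{d\Phi}=(\cos\Phi,\sin\Phi,0),\qquad 0\le\Phi\le\pi/2 .$$

Let $C(\Phi)=(a,b,0)$ be a $C^1$ curve with $C(\pi/2)$ on the axis. Let $W$ be the plane through $C$ with normal $n$, and put $W^*=W\cap K$. We use the coordinate $s=(P-C)\cdot e$ for points $P\in W$. The curve is a *water envelope* if $dC/d\Phi$ is parallel to $e$.

*Lemma 1: Suppose that $C$ is a water envelope and that, for some $I>0$ and every $\Phi$,*

$$\int_{W^*}s\,dA=0,\qquad \int_{W^*}s^2\,dA=I. \tag{1}$$

*Then the planes $W$ halve the volume of $K$, and $K$ floats neutrally.*

*Proof of Lemma 1:* Put $\sigma=\operatorname{sign}((P-C)\cdot n)$, $V=\int_K\sigma\,dP$ and $M=\int_K\sigma P\,dP$. The $\Phi$-derivative of $(P-C)\cdot n$ is $s$, and $W^*$ is symmetric under $z\mapsto-z$. Hence

$$\frac{dV}{d\Phi}=2\int_{W^*}s\,dA=0,\qquad \frac{dM}{d\Phi}=2\int_{W^*}(C+se)\,s\,dA=2Ie .$$

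Mirror symmetry gives $V(\pi/2)=0$, so $V\equiv0$. The vector $M-2In$ is constant. By symmetry it is parallel to the $y$ axis at $\Phi=0$ and to the $x$ axis at $\Phi=\pi/2$, so it vanishes. The centroids of the two halves are therefore $G\pm M/\operatorname{vol}K=G\pm(2I/\operatorname{vol}K)\,n$. •

### 2.2. Integral equations

Write $\phi=\sin\Phi$ and $a=\tilde a\sqrt{1-\phi^2}$, and fix $0<\alpha_1<1$. Várkonyi's hypotheses on the functions $\tilde a(\phi)$ and $b(\phi)$ are the following.

(i) They vanish for $0\le\phi\le\alpha_1$.

(ii) They are three times differentiable on $[0,1]$, and they and their first three derivatives are bounded in absolute value by $\varepsilon$.

We do not assume that $C$ is a water envelope until Section 3.2.

From now on we regard functions of $\phi$ as functions of $\lambda=\cot^2\Phi=\phi^{-2}-1$. The poles correspond to $\lambda=0$. With $\Lambda=\alpha_1^{-2}$, condition (i) concerns the range $\lambda\ge\Lambda-1$. The plane $W(\lambda)$ has the equation

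$$x=\sqrt\lambda\,(y-g(\lambda)),\qquad g=b-\phi\tilde a .$$

Define

$$S(\lambda,y)=\lambda(y-g(\lambda))^2,\qquad c=g+2\lambda g',$$

so that

$$\partial_\lambda S=(y-g)(y-c). \tag{2}$$

Since $a=\sqrt\lambda\,(b-g)$, we have $a'-\sqrt\lambda\,b'=(b-c)/(2\sqrt\lambda)$. Thus $C$ is a water envelope exactly when $c=b$.

Let $\|\cdot\|_k$ denote the $W^{k,\infty}$ norm, which controls $k-1$ derivatives and their Lipschitz constants. Constants in $O(\varepsilon)$ depend only on $\alpha_1$. The functions $g,b,c$ vanish for $\lambda\ge\Lambda-1$, and on $[0,\Lambda]$ they satisfy

$$\|g\|_3+\|b\|_3+\|c\|_m=O(\varepsilon), \tag{3}$$

where **$m=2$ in general and $m=3$ for a water envelope**.

The unknowns are the heights $Y_1(\lambda)$ and $Y_2(\lambda)$ of the top and the bottom of the section $W^*(\lambda)$. At height $y=Y_j(\mu)$ the body has squared radius $S(\mu,y)$. For $\lambda\le\mu$, the half-width of $W^*(\lambda)$ at that height is therefore

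$$Z(\lambda,\mu,y)=\sqrt{S(\mu,y)-S(\lambda,y)} .$$

As $s=\sqrt{1+\lambda}\,(y-b)$, the two moments in (1) are $2(1+\lambda)^{(k+1)/2}J_k[Y]$ for $k=1,2$, where

$$J_k[Y](\lambda)=\sum_{j=1}^2(-1)^j\int_\lambda^\infty Z(\lambda,\mu,Y_j(\mu))\,\big(Y_j(\mu)-b(\lambda)\big)^k\,Y_j'(\mu)\,d\mu . \tag{4}$$

We verify this description for our solutions in Section 3.2. With the value $I=\pi/4$ of the unit ball, (1) becomes

$$J_1[Y](\lambda)=0,\qquad J_2[Y](\lambda)=\frac\pi8(1+\lambda)^{-3/2}. \tag{5}$$

For $g=b=0$, the unit ball gives the solution $Y^0(\lambda)=(1+\lambda)^{-1/2}(1,-1)=(\phi,-\phi)$. In general we seek a $C^1$ solution with $Y=Y^0$ for $\lambda\ge\Lambda-1$. Then (5) holds automatically in that range.

Equations (5) are equations (6) and (7) of Várkonyi (2013), in the numbering of the arXiv version. His initial value problem (17) results from half-integrating them in $\phi$ and differentiating twice. This operation is injective on functions that vanish on $[0,\alpha_1]$, so the two formulations are equivalent.

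### 2.3. Reduction to Abel's equation

On the quadrant $Y_1>0>Y_2$, define $\Psi=(\Psi_1,\Psi_2)$ by

$$\Psi_k(Y)=\frac12\int_{Y_2}^{Y_1}|y|\,y^k\,dy,\qquad\text{that is,}\qquad \Psi(Y)=\Big(\frac{Y_1^3+Y_2^3}{6},\ \frac{Y_1^4+Y_2^4}{8}\Big).$$

Its Jacobian $Y_1^2Y_2^2(Y_2-Y_1)/4$ does not vanish, and $\Psi_1$ is strictly monotone along each level curve of $\Psi_2$. So $\Psi$ is a diffeomorphism onto an open set. Fix a small closed disc $B\subset\mathbb R^2$ about the origin such that

$$w=\Psi(Y)-\Psi(Y^0(\mu)) \tag{6}$$

defines a point $Y$ of the quadrant as a smooth function of $(\mu,w)\in[0,\Lambda]\times B$.

For $0\le\lambda_0\le\Lambda-1$, call a $C^1$ function $Y$ on $[\lambda_0,\infty)$ *admissible* if it equals $Y^0$ on $[\Lambda-1,\infty)$ and corresponds under (6) to a function $w:[\lambda_0,\Lambda]\to B$.

*Lemma 2: For small $\varepsilon$ there are $\mathbb R^2$-valued functions $E(\lambda,\mu,w)$ and $f(\lambda)$, defined for $0\le\lambda\le\mu\le\Lambda$ and $w\in B$, such that an admissible $Y$ satisfies (5) on $[\lambda_0,\infty)$ if and only if*

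$$\int_\lambda^\Lambda\frac{w(\mu)+E(\lambda,\mu,w(\mu))}{\sqrt{\mu-\lambda}}\,d\mu=f(\lambda),\qquad\lambda_0\le\lambda\le\Lambda . \tag{7}$$

*Both functions vanish for $\lambda\ge\Lambda-1$, and $\|E\|_m+\|f\|_3=O(\varepsilon)$. Moreover, $E_{\lambda\lambda}$ is continuous for $\lambda<\mu$.*

*Proof of Lemma 2:* The plane $W(\mu)$ cuts the unit ball between the two roots of $1-y^2=S(\mu,y)$, namely

$$\eta_{1,2}(\mu)=\frac{\mu g(\mu)\pm\sqrt{1+\mu-\mu g(\mu)^2}}{1+\mu}.$$

The pair $\eta$ is $C^1$-close to $Y^0$ on $[0,\Lambda]$ and equals $Y^0$ for $\mu\ge\Lambda-1$. So $\eta_1,\eta_2$ are monotone, and the substitution $y=\eta_j(\mu)$ gives

$$J_k[\eta](\lambda)=\sqrt{1+\lambda}\int_{\eta_2}^{\eta_1}\sqrt{(\eta_1-y)(y-\eta_2)}\,(y-b)^k\,dy,$$

with $\eta_1,\eta_2,b$ evaluated at $\lambda$. Rescaling the interval of integration shows that this is a smooth function of $\lambda$, $g(\lambda)$ and $b(\lambda)$. It equals the right side of (5) when $g(\lambda)=b(\lambda)=0$. Let $f_k$ be that right side minus $J_k[\eta]$. By (3), $f$ has the stated properties.

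Next, let $p$ and $q$ be the mean values of $g+c$ and $gc$ over $[\lambda,\mu]$. Integrating (2) gives

$$Z^2=(\mu-\lambda)(y^2-py+q). \tag{8}$$

Between $\eta_j(\mu)$ and $Y_j(\mu)$, for $\mu\le\Lambda$, the value $|y|$ has a fixed positive lower bound. The last factor in (8) is therefore positive there when $\varepsilon$ is small.

For fixed $\lambda$, the function

$$\mu\longmapsto\int_{\eta_j(\mu)}^{Y_j(\mu)}Z(\lambda,\mu,y)\,(y-b(\lambda))^k\,dy$$

vanishes at $\mu=\lambda$, where $Z=0$, and at $\mu=\Lambda$, where $Y=\eta$. So its derivative has integral zero over $[\lambda,\Lambda]$. The terms coming from the two limits of integration are the integrands of $J_k[Y]$ and $J_k[\eta]$ in (4), which agree for $\mu\ge\Lambda$. Hence

$$J_k[Y]-J_k[\eta]=\int_\lambda^\Lambda\sum_{j=1}^2(-1)^{j+1}\int_{\eta_j(\mu)}^{Y_j(\mu)}\partial_\mu Z\,(y-b(\lambda))^k\,dy\,d\mu=\int_\lambda^\Lambda\frac{F_k}{\sqrt{\mu-\lambda}}\,d\mu ,$$

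where, by (2) and (8),

$$F_k=\sum_{j=1}^2(-1)^{j+1}\int_{\eta_j(\mu)}^{Y_j}\frac{(y-g(\mu))\,(y-c(\mu))\,(y-b(\lambda))^k}{2\sqrt{y^2-py+q}}\,dy .$$

Express $Y$ through (6) and put $E=F-w$. Then (5) is exactly (7).

Now $F$ is a fixed smooth function of $\mu$, $w$ and the five quantities

$$u=\big(g(\mu),\,c(\mu),\,b(\lambda),\,p,\,q\big).$$

At $u=0$ the integrand is $|y|y^k/2$ and $\eta=Y^0$, so $F=w$. Thus $E$ vanishes when $u=0$, in particular for $\lambda\ge\Lambda-1$. The mean of a function $v$ over $[\lambda,\mu]$ is $\int_0^1v(\lambda+\tau(\mu-\lambda))\,d\tau$, so (3) gives $\|u\|_m=O(\varepsilon)$. The chain rule then gives $\|E\|_m=O(\varepsilon)$. Finally, $E$ depends on $\lambda$ only through $b(\lambda),p,q$, and these are $C^2$ for $\lambda<\mu$. •

## 3. Solutions

### 3.1. Existence and uniqueness

*Lemma 3: For small $\varepsilon$ and every $\lambda_0\in[0,\Lambda-1]$, equation (7) has exactly one continuous solution $w:[\lambda_0,\Lambda]\to B$. It is $C^1$, vanishes on $[\Lambda-1,\Lambda]$, and satisfies $\|w\|_{m-1}=O(\varepsilon)$.*

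*Proof of Lemma 3:* Let $\mathcal Av(\chi)=\int_\chi^\Lambda v(\lambda)(\lambda-\chi)^{-1/2}d\lambda$. Since $\mathcal A^2v(\chi)=\pi\int_\chi^\Lambda v$ and $\mathcal Av(\Lambda)=0$, applying $\mathcal A$ and then differentiating turns (7) into an equivalent equation.

Write $H(\lambda,\mu)$ for the numerator in (7). By Fubini's theorem and the substitution $\lambda=\chi+\tau(\mu-\chi)$, the operator $\mathcal A$ takes the left side of (7) to

$$\int_\chi^\Lambda\int_0^1\frac{H(\chi+\tau(\mu-\chi),\mu)}{\sqrt{\tau(1-\tau)}}\,d\tau\,d\mu .$$

Differentiating in $\chi$, we find that (7) is equivalent to

$$w(\chi)=-E(\chi,\chi,w(\chi))+\int_\chi^\Lambda N(\chi,\mu,w(\mu))\,d\mu-\frac1\pi\mathcal Af'(\chi), \tag{9}$$

where

$$N(\chi,\mu,w)=\frac1\pi\int_0^1E_\lambda(\chi+\tau(\mu-\chi),\mu,w)\sqrt{\frac{1-\tau}{\tau}}\,d\tau .$$

We used that $\mathcal A$ commutes with differentiation on Lipschitz functions vanishing near $\Lambda$. This fact and Lemma 2 give

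$$\|N\|_{m-1}+\|\mathcal Af'\|_2=O(\varepsilon).$$

Consequently the right side of (9) is $O(\varepsilon)$, and it has Lipschitz constant $O(\varepsilon)$ as a map of $w$ in the supremum norm. For small $\varepsilon$ it is a contraction of $C([\lambda_0,\Lambda],B)$. So (9) has a unique solution, and this solution is $O(\varepsilon)$. On $[\Lambda-1,\Lambda]$ the zero function solves (9), so $w=0$ there by uniqueness.

For the regularity, let $h(\chi)$ be the sum of the last two terms of (9). The derivative $N_\chi$ is $O(\varepsilon)$ and is continuous for $\chi<\mu$. So $h$ is $C^1$, with

$$h'(\chi)=-N(\chi,\chi,w(\chi))+\int_\chi^\Lambda N_\chi(\chi,\mu,w(\mu))\,d\mu-\frac1\pi\mathcal Af''(\chi)=O(\varepsilon).$$

The implicit function theorem, applied to $w+E(\chi,\chi,w)=h(\chi)$, shows that $w$ is $C^1$ and

$$w'=(\mathrm{Id}+E_w)^{-1}(h'-E_\lambda-E_\mu)=O(\varepsilon).$$

If $m=3$, every term in the last two formulas is Lipschitz in $\chi$ with constant $O(\varepsilon)$, so $\|w\|_2=O(\varepsilon)$. •

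We can now prove Várkonyi's theorem.

*Theorem 1: Given $0<\alpha_1<1$ and $\Delta>0$, there is $\varepsilon_0>0$ with the following property. If $\tilde a,b$ satisfy (i) and (ii) with $\varepsilon<\varepsilon_0$, then (5) has exactly one $C^1$ solution with $Y_j=(-1)^{j+1}\phi$ for $0\le\phi\le\alpha_1$. This solution satisfies $|Y_j-(-1)^{j+1}\phi|<\Delta$ for all $0\le\phi\le1$.*

*Proof of Theorem 1:* Lemmas 2 and 3 with $\lambda_0=0$ give an admissible solution $Y$, and

$$\|Y-Y^0\|_{m-1}=O(\varepsilon)\quad\text{on }[0,\Lambda]. \tag{10}$$

For small $\varepsilon$ this gives the bound by $\Delta$, and $w$ stays in the interior of $B$.

Let $\tilde Y$ be any $C^1$ solution with the same initial segment, not assumed close to $Y^0$. Let $\lambda_1\le\Lambda-1$ be the least number such that $\tilde Y=Y$ on $[\lambda_1,\infty)$. If $\lambda_1>0$, then by continuity $\tilde Y$ is admissible on $[\lambda_0,\infty)$ for some $\lambda_0<\lambda_1$. Lemmas 2 and 3 force $\tilde Y=Y$ there, a contradiction. Hence $\lambda_1=0$. •

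### 3.2. The shape of the solutions

Várkonyi shows that his bodies are topological balls whose halving sections are simply connected. Both properties follow from convexity.

*Theorem 2: If $C$ is a water envelope and $\varepsilon_0$ is small enough, the solution in Theorem 1 generates a strictly convex body of revolution that floats neutrally, with water planes $W$. Unless $a\equiv b\equiv0$, this body is not centrally symmetric, and in particular it is not a ball.*

*Proof of Theorem 2:* Here $m=3$. By (10), $Y_1$ decreases to $0$ and $Y_2$ increases to $0$, with derivatives bounded away from zero on $[0,\Lambda]$. We can therefore define the squared radius $R$ on $[Y_2(0),Y_1(0)]$ by

$$R(Y_j(\mu))=S(\mu,Y_j(\mu)),\qquad R(0)=1 .$$

It vanishes at both endpoints.

The function $S(\mu,Y_j(\mu))+Y_j(\mu)^2-1$ is zero for $\mu\ge\Lambda-1$. By (3) and (10), it is $O(\varepsilon)$ in the norm $\|\cdot\|_2$ on $[0,\Lambda]$. Changing the variable from $\mu$ to $y$ gives $\|R(y)-(1-y^2)\|_2=O(\varepsilon)$. So $R$ is strictly concave, and

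$$K=\{x^2+z^2\le R(y)\}$$

is strictly convex.

For each $\lambda$, the function $R(y)-S(\lambda,y)$ is strictly concave and vanishes at $Y_2(\lambda)$ and $Y_1(\lambda)$. The section $W^*(\lambda)$ thus extends exactly between these heights, with half-width $\sqrt{R(y)-S(\lambda,y)}$. The substitution $y=Y_j(\mu)$ shows that its moments are those given in Section 2.2. Hence (5) yields (1) with $I=\pi/4$, and Lemma 1 applies.

If $K$ has a centre of symmetry, every halving plane passes through it. The planes $W(\lambda)$ with $\lambda\ge\Lambda-1$ and their rotations about the axis have only the origin in common, so the centre is the origin. Then $g\equiv0$, which gives $b=c\equiv0$ and $a\equiv0$. •

### 3.3. Examples of water envelopes

Take any nonzero $C^4$ function $g$ on $[0,\infty)$ that vanishes for large $\lambda$, and set

$$b=g+2\lambda g',\qquad \tilde a=2\lambda\sqrt{1+\lambda}\;g' .$$

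This is a water envelope satisfying (i) for some $\alpha_1$. It satisfies (ii) with $\varepsilon<\varepsilon_0$ once $g$ is multiplied by a small constant. For instance, $g(\lambda)=t\max(1-\lambda,0)^5$ gives a non-spherical, strictly convex, neutrally floating body for every sufficiently small $t\ne0$. Its contour is obtained by iterating (9) from $w=0$.

## 4. Discussion

The dimension enters the proof only through an exponent. In $\mathbb R^d$, let $z$ range over $\mathbb R^{d-2}$. Replace $Z$ by $Z^{d-2}$ in (4) and $|y|$ by $(d-2)|y|^{d-2}$ in the integral defining $\Psi$, and take the right sides of (5) from the unit ball. The proof of Lemma 2 then gives (7) with the kernel $(\mu-\lambda)^\gamma$, where $\gamma=(d-4)/2$.

Suppose that $g$ is a small multiple of a smooth function, as in Section 3.3. For $\gamma>0$, differentiation in $\lambda$ gives an equivalent equation of the same form, with $\gamma,E,f$ replaced by $\gamma-1$, $E-\gamma^{-1}(\mu-\lambda)E_\lambda$ and $-f'/\gamma$. Repeating this leads either to $\gamma=-\tfrac12$, which is Lemma 3, or to $\gamma=0$, where one more differentiation gives an equation of the form (9). The remaining steps are unchanged, so the same argument yields Ryabogin's theorem for every $d\ge3$.

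Like Várkonyi, we have used condition (i), which confines the problem to a compact interval of $\lambda$. We have not addressed its removal, envelopes without rotational symmetry, or densities other than ½.

## References

Auerbach, H. (1938). Sur un problème de M. Ulam concernant l'équilibre des corps flottants. *Studia Math.* 7, 121–142.

Branca, H. W. (1978). The nonlinear Volterra equation of Abel's kind and its numerical treatment. *Computing* 20, 307–324.

Falconer, K. J. (1983). Applications of a result on spherical integration to the theory of convex sets. *Amer. Math. Monthly* 90, 690–693.

Gilbert, E. N. (1991). How things float. *Amer. Math. Monthly* 98, 201–216.

Mauldin, R. D., ed. (1981). *The Scottish Book.* Birkhäuser, Boston.

Nazarov, F., Ryabogin, D. & Zvavitch, A. (2014). An asymmetric convex body with maximal sections of constant volume. *J. Amer. Math. Soc.* 27, 43–68.

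Ryabogin, D. (2022). A negative answer to Ulam's Problem 19 from the Scottish Book. *Ann. of Math.* 195, 1111–1150. arXiv:2102.01787.

Schneider, R. (1970). Functional equations connected with rotations and their geometric applications. *Enseign. Math.* 16, 297–305.

Várkonyi, P. L. (2013). Neutrally floating objects of density ½ in three dimensions. *Stud. Appl. Math.* 130, 295–315. arXiv:1204.2402.

Wegner, F. (2003). Floating bodies of equilibrium. *Stud. Appl. Math.* 111, 167–183.

Wegner, F. (2009). Floating bodies of equilibrium at density 1/2 in arbitrary dimensions. arXiv:0902.3538.
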